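\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rk}{\re^{3+1}\times K}
\newcommand{\w}{\wedge}
\newcommand{\g}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bd}{\bar d}
\newcommand{\Pz}{\mathcal{P}_0}
\newcommand{\Pm}{\mathcal{P}_{>0}}
\newcommand{\cone}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\title[The three-form field]{A short proof of global well-posedness for the three-form field of eleven dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ettinger's theorem on global existence and decay for the equation $\square u=*(du\w du)$ on $\rk$, with small compactly supported data. Every term of $du\w du$ contains a derivative tangent to the product of a hyperboloid with $K$. As a result, Picard iteration converges globally in a single energy norm, with no separation into wave and Klein--Gordon parts. The proof also shows that the top order energy is bounded.
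\end{abstract}
\maketitle

\section{Introduction}
Fix a closed oriented Riemannian manifold $K$ of dimension 7, and write $(t,x,y)$ for a point of the Lorentzian product $\rk$. We study the Cauchy problem for a 3-form $u$,
\begin{equation}\label{eq:Cauchy}
\square u-\Delta_Ku=*(du\w du),\qquad u(0)=u_0,\quad \p_tu(0)=u_1,
\end{equation}
where $\square=\p_t^2-\Delta_x$ and $\Delta_K\le0$ is the Hodge Laplacian. Let $\Lambda=(-\Delta_K)^{1/2}$, let $\Pz$ be the orthogonal projection onto its kernel, and let $\Pm=1-\Pz$. The letter $Z$ stands for any of the ten vector fields
\[
\p_0=\p_t,\quad \p_i,\quad L_i=t\p_i+x_i\p_t,\quad \Omega_{ij}=x_i\p_j-x_j\p_i\qquad(1\le i,j\le3).
\]
We write $\g^\alpha$ for a product of $|\alpha|$ operators, each of which is a $Z$ or $\Lambda$, and we put $\nabla=(\p_0,\dots,\p_3,\Lambda)$.

\begin{theorem}\label{th:main}
For every integer $N\ge15$ there are $\ep_0,C>0$, depending only on $N$ and $K$, with the following property. Suppose that $u_0,u_1$ vanish for $|x|>1$ and
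\[
\|u_0\|_{H^{N+1}(\re^3\times K)}+\|u_1\|_{H^{N}(\re^3\times K)}\le\ep\le\ep_0 .
\]
Then \eqref{eq:Cauchy} has a unique solution in $C(\re;H^{N+1})\cap C^1(\re;H^N)$. On bounded time intervals it is a Lipschitz function of the data. For all $t$,
\begin{equation}\label{eq:energy}
\sum_{|\alpha|\le N}\|\nabla\g^\alpha u(t)\|_{L^2(\re^3\times K)}\le C\ep,
\end{equation}
\begin{equation}\label{eq:decay}
\begin{split}
&(1+|t|)\sum_{|\alpha|\le N-8}\|\nabla\g^\alpha\Pz u(t)\|_{L^\infty(\re^3\times K)}\\
&\quad+(1+|t|)^{3/2}\sum_{|\alpha|\le N-8}\|\nabla\g^\alpha\Pm u(t)\|_{L^\infty(\re^3\times K)}\le C\ep .
\end{split}
\end{equation}
\end{theorem}

This contains Ettinger's theorem \cite[Theorem 1.1]{E}, which is proved for $N\ge36$. There the sum in \eqref{eq:energy} may grow like $(1+t)^{1/12}$, boundedness is obtained for $|\alpha|\le N-9$, and \eqref{eq:decay} is obtained for $|\alpha|\le N-18$.

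Two points in the comparison need comment. First, the data in the arXiv version of \cite{E} are said to lie in $H^N\times H^{N-1}$. At $t=0$ the sum in \eqref{eq:energy} dominates the $H^{N+1}\times H^N$ norm, so one index has to be shifted. For data in $H^N\times H^{N-1}$, Theorem \ref{th:main} with $N-1$ in place of $N$ gives everything asserted there except the bound on the terms with $|\alpha|=N$, which can be infinite at $t=0$. Second, our $\nabla$ is the gradient defined in \cite[Section 4]{E} and used in the proof there. One could also read the statement with the covariant derivative $\nabla_y$ of $K$ in place of $\Lambda$. This asks for more, because harmonic forms need not be parallel. We prove that version too, in the appendix.

The only earlier proof known to us is the one in \cite{E}. It treats $\Pz u$ as a wave and $\Pm u$ as a Klein--Gordon field, and uses an $L^2$--$L^\infty$ decay theorem for each inhomogeneous equation. Three kinds of interaction are estimated separately, by interpolation, in a bootstrap with three levels of regularity. None of these steps is needed for Theorem \ref{th:main}, and neither is a nonlinear local theory. We use the energy identity, a Sobolev inequality, and the fact that $ds\w ds=0$ for $s=\sqrt{t^2-|x|^2}$.

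The tools are not new. Energy estimates on hyperboloids go back to Klainerman \cite{KKG}, and Lemma \ref{lm:sob} is a variant of \cite[Lemma 7.6.1]{Hor}. Closest to our argument is the work of LeFloch and Ma \cite{LM}, especially their treatment of scalar wave equations with the null condition. From them we take the frame $\p_t,t^{-1}L_i$ and the use of the whole energy flux, which serves waves and Klein--Gordon fields alike. The gain from boosts in antisymmetric null forms is due to Klainerman \cite{Knull}. It underlies Georgiev's strong null condition \cite{G}, and \cite{E} applies it to the self-interaction of $\Pz u$. Dong \cite{D} has used a global contraction for wave--Klein--Gordon systems. On product spaces, hyperboloids were used by Andersson, Blue, Wyatt and Yau \cite{ABWY}, without a spectral splitting but with at least nine noncompact space dimensions. They were also used by Huneau and Stingo \cite{HS} for a quasilinear system on $\re^{3+1}\times\mathbb S^1$, with a splitting and a hierarchy of energies. Our contribution is to observe that, once the directions along $K$ are counted as tangential, one null identity covers the whole nonlinearity of \eqref{eq:Cauchy} and one norm suffices.

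Section \ref{sc:bg} fixes notation. The linear and bilinear estimates are proved in Sections \ref{sc:lin} and \ref{sc:nonlin}, and Section \ref{sc:proof} deduces the theorem. Constants implied by $\ls$ and $\simeq$ depend only on $N$ and $K$.

\section{Background}\label{sc:bg}
\subsection{Review of Hodge theory}
We use the following textbook facts, see \cite[Chapters 4 and 5]{T}. The kernel of $\Lambda$ is finite dimensional, the operators $d_K$ and $*_K$ commute with $\Lambda$ and $\Pz$, and $d_K\Pz=0$. For smooth forms $\omega$ on $K$, with $\|\cdot\|$ the norm of $L^2(K)$,
\begin{equation}\label{eq:hodge}
\|d_K\omega\|+\|\Pm\omega\|\ls\|\Lambda\omega\|,\qquad
\|\omega\|_{H^j(K)}\simeq\sum_{i\le j}\|\Lambda^i\omega\| .
\end{equation}
Moreover, $H^4(K)\subset L^\infty(K)$.

A form on $\rk$ is a sum $u=\sum_I dx^I\w u_I$, where $x^0=t$, $I\subset\{0,1,2,3\}$, and each $u_I(t,x)$ is a form on $K$. The operators $Z,\Lambda,\Pz,\nabla_y$ act on the components $u_I$, and norms are taken in the Riemannian product metric. We have
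\[
du=\sum_{\mu=0}^3dx^\mu\w\p_\mu u+d_\perp u,\qquad d_\perp u=\sum_I(-1)^{|I|}dx^I\w d_Ku_I .
\]
The Hodge star permutes the components, up to sign, and applies $*_K$ to them. So it preserves norms and commutes with $Z$, $\Lambda$ and $\Pz$.

\subsection{The cone and the vector fields}
It suffices to treat positive times: reversing time changes the sign of the nonlinearity, and $u\mapsto-u$ restores it. We move the initial time to $t=2$. This changes $L_i$ by a multiple of $\p_i$, which affects only the constants. Call a form \emph{admissible} if it is smooth for $t\ge2$ and vanishes when $(t,x)$ is outside
\[
\cone=\{t\ge2,\ |x|\le t-1\}.
\]
In Sections \ref{sc:lin} and \ref{sc:nonlin} the forms being estimated are admissible, and pointwise inequalities are meant in $\cone$. There $s=\sqrt{t^2-|x|^2}$ satisfies
\begin{equation}\label{eq:st}
\sqrt t\le s\le t .
\end{equation}
The truncated hyperboloids $\Sigma_\sigma=\{s=\sigma,\ t\ge2\}$, $\sigma\ge1$, cover $\cone$, and $\cone\cap\{s\le\sigma\}$ is compact. We give $\Sigma_\sigma$ the measure $dx$. Note that $dt\,dx=(s/t)\,ds\,dx$.

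Define a function of $(t,x)$, and its norms, by
\[
|u|_m=\sum_{|\alpha|\le m}\|\g^\alpha u(t,x,\cdot)\|_{L^2(K)},\qquad
\|u(t)\|_{m,p}=\big\||u|_m(t,\cdot)\big\|_{L^p(\re^3)} .
\]
For a tuple such as $\p u=(\p_\mu u)_\mu$ or $\nabla u$ we sum over the entries. Since $\Lambda$ commutes with $Z$, and $[Z,\p_\mu]$ is a constant combination of the $\p_\nu$,
\begin{equation}\label{eq:comm}
|u|_m\simeq\sum_{j+|\beta|\le m}\|\nabla_y^jZ^\beta u\|_{L^2(K)},\qquad
|\p u|_m\simeq\sum_{|\alpha|\le m}|\p\g^\alpha u|_0 .
\end{equation}

Differentiation in $x_i$ along $\Sigma_\sigma$ is given by
\[
\bp_i=\p_i+\frac{x_i}t\p_t=\frac1tL_i .
\]
Polynomials in $x/t$ and $1/t$ are bounded in $\cone$. Each $Z$ preserves this class, and $Z(1/t)$ is $1/t$ times a member of it. By Leibniz's rule,
\begin{equation}\label{eq:coef}
\Big|\frac{x_i}t\,u\Big|_m\ls|u|_m,\qquad
|\bp_iu|_m\ls\frac1t|L_iu|_m\le\frac1t|u|_{m+1}.
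\end{equation}

\section{Linear Estimates}\label{sc:lin}
Put
\[
D_mu=\frac st|\p u|_m+|\bp u|_m+|\Lambda u|_m .
\]
We measure solutions and sources by
\begin{align*}
\|u\|_X&=\sup_{t\ge2}\|\nabla u(t)\|_{N,2}+\sup_{\sigma\ge1}\|D_Nu\|_{L^2(\Sigma_\sigma)},\\
\|f\|_Y&=\|f(2)\|_{N,2}+\sup_{\sigma\ge1}\sigma^{3/2}\big\||f|_N\big\|_{L^2(\Sigma_\sigma)} .
\end{align*}

\subsection{The energy estimate}
\begin{prop}\label{pr:energy}
If $\square u-\Delta_Ku=f$, then
\[
\|u\|_X\ls\|u(2)\|_{H^{N+1}}+\|\p_tu(2)\|_{H^N}+\|f\|_Y .
\]
\end{prop}
\begin{proof}
Let $|\alpha|\le N$, $v=\g^\alpha u$ and $g=\g^\alpha f$, so that $\square v+\Lambda^2v=g$. Pairing with $\p_tv$ in $L^2(K)$ gives
\begin{equation}\label{eq:id}
\p_t\rho-2\sum_i\p_i\langle\p_tv,\p_iv\rangle=2\langle g,\p_tv\rangle,\qquad
\rho=\sum_\mu|\p_\mu v|_0^2+|\Lambda v|_0^2 .
\end{equation}
The flux density through a hyperboloid is
\[
e[v]=\rho+2\sum_i\frac{x_i}t\langle\p_tv,\p_iv\rangle
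=\frac{s^2}{t^2}|\p_tv|_0^2+\sum_i|\bp_iv|_0^2+|\Lambda v|_0^2 .
\]
Set
\[
E(\sigma)^2=\int_{\Sigma_\sigma}e[v]\,dx,\quad a^2=\int_{t=2}\rho\,dx,\quad
b=\int_1^\infty\big\||g|_0\big\|_{L^2(\Sigma_s)}ds\le2\|f\|_Y .
\]
Integrate \eqref{eq:id} over $\cone\cap\{s\le\sigma\}$. Since $dt\,dx=(s/t)\,ds\,dx$, we get
\[
E(\sigma)^2\le a^2+2b\sup_{s\le\sigma}E(s).
\]
As $E$ is locally bounded, it follows that $E\le a+2b$. Integrating \eqref{eq:id} over $2\le t\le T$ instead, we obtain
\[
\int_{t=T}\rho\,dx\le a^2+2b\sup E\le(a+2b)^2 .
\]

These two bounds, summed over $\alpha$, control $\|u\|_X$. Indeed, the identities $\p_i=\bp_i-(x_i/t)\p_t$, $L_i=t\bp_i$ and $\Omega_{ij}=x_i\bp_j-x_j\bp_i$, together with $1\le s\le t$, show that
\[
\frac st|\p v|_0+\frac1t|Zv|_0+|\Lambda v|_0\ls e[v]^{1/2}\quad\text{for every }Z .
\]
Each product $\g^\alpha L_i$ has the form $Z\g^\beta$ with $|\beta|=|\alpha|$. So \eqref{eq:comm} and \eqref{eq:coef} give $D_Nu\ls\sum_{|\alpha|\le N}e[\g^\alpha u]^{1/2}$.

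It remains to bound $a$. At $t=2$ the coefficients of the $Z$ are bounded on the support of $u$. We remove higher time derivatives by $\p_t^2u=\Delta_xu+\Delta_Ku+f$ and find
$a\ls\|u(2)\|_{H^{N+1}}+\|\p_tu(2)\|_{H^N}+\|f(2)\|_{N-1,2}$.
\end{proof}

\subsection{Decay}
\begin{lemma}\label{lm:sob}
For $(t,x)\in\Sigma_\sigma$ and $m\le N$, with $t'=\sqrt{\sigma^2+|x'|^2}$,
\[
|u|_m^2(t,x)\ls\int_{\{t'\ge t\}}t'^{-3}\,|u|_{m+3}^2(t',x')\,dx' .
\]
\end{lemma}
\begin{proof}
Choose signs $\kappa_i$ with $\kappa_ix_i=|x_i|$. The octant $O=\{x':\kappa_ix_i'\ge|x_i|,\ i=1,2,3\}$ has its vertex at $x$, and $t'\ge t$ on it. For $|\alpha|\le m$, the function $\varphi(x')=|\g^\alpha u|_0^2(t',x')$ is smooth on $O$ and vanishes for large $x'$. Hence
\[
\varphi(x)\le\int_O|\p_{x_1'}\p_{x_2'}\p_{x_3'}\varphi|\,dx' .
\]
This derivative of $\varphi$ is a sum of terms $\langle\bp^\beta\g^\alpha u,\bp^\gamma\g^\alpha u\rangle$ with $|\beta|+|\gamma|=3$. By \eqref{eq:coef}, each is $O(t'^{-3}|u|_{m+3}^2)$.
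\end{proof}

\begin{corr}\label{cr:dec}
We have $D_{N-3}u\ls t^{-3/2}\|u\|_X$. Consequently,
\begin{equation}\label{eq:ptw}
|\nabla u|_{N-3}\ls t^{-1}\|u\|_X,\qquad|\Pm u|_{N-3}\ls t^{-3/2}\|u\|_X .
\end{equation}
\end{corr}
\begin{proof}
Apply the lemma to $\bp u$ and $\Lambda u$, using $t'^{-3}\le t^{-3}$. Apply it to $\p u$, using $(\sigma/t)^2t'^{-3}\le t^{-3}(\sigma/t')^2$. This proves the first claim. Then \eqref{eq:ptw} follows from $t/s\le t^{1/2}$ and \eqref{eq:hodge}.
\end{proof}

\section{Analysis of Nonlinearity}\label{sc:nonlin}
\subsection{The product estimate}
\begin{lemma}\label{lm:prod}
For $m\le N$ we have $|u\w v|_m\ls|u|_m|v|_{N-4}+|u|_{N-4}|v|_m$.
\end{lemma}
\begin{proof}
By \eqref{eq:comm} and Leibniz's rule, it suffices to bound the $L^2(K)$ norms of the products $|\nabla_y^iZ^\beta u|\,|\nabla_y^jZ^\gamma v|$ with $i+|\beta|+j+|\gamma|\le m$. One factor has order at most $\lfloor N/2\rfloor$, which is at most $N-8$ because $N\ge15$. Estimate that factor by the embedding $H^4(K)\subset L^\infty(K)$, and the other in $L^2(K)$.
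\end{proof}

\subsection{The null structure}
Write $B(u,v)=*(du\w dv)$.
\begin{prop}\label{pr:bil}
$\|B(u,v)\|_Y\ls\|u\|_X\|v\|_X$.
\end{prop}
\begin{proof}
Substituting $\p_i=\bp_i-(x_i/t)\p_t$ in $du$ gives $du=\theta\w\p_tu+\bd u$, where
\[
\theta=dt-\sum_i\frac{x_i}t\,dx^i=\frac st\,ds,\qquad
\bd u=\sum_idx^i\w\bp_iu+d_\perp u .
\]
Since $\theta\w\theta=0$,
\begin{equation}\label{eq:null}
du\w dv=\bd u\w dv+(\theta\w\p_tu)\w\bd v .
\end{equation}
By \eqref{eq:hodge} and \eqref{eq:coef},
\begin{equation}\label{eq:factors}
|\bd u|_m\ls D_mu,\qquad
|du|_m+|\theta\w\p_tu|_m\ls|\nabla u|_m\le\frac ts\,D_mu .
\end{equation}
Thus the factor $t/s$ is lost only once in each term of \eqref{eq:null}. Lemma \ref{lm:prod}, Corollary \ref{cr:dec} and $s\le t$ now give
\begin{align*}
|B(u,v)|_N&\ls\frac ts\big(D_Nu\,D_{N-4}v+D_{N-4}u\,D_Nv\big)\\
&\ls s^{-3/2}\big(\|v\|_X\,D_Nu+\|u\|_X\,D_Nv\big).
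\end{align*}
Taking the norm in $L^2(\Sigma_\sigma)$ bounds the second term of $\|B(u,v)\|_Y$. For the first term, Lemma \ref{lm:prod} and \eqref{eq:ptw} give $|B(u,v)|_N\ls\|v\|_X|\nabla u|_N+\|u\|_X|\nabla v|_N$, and we take the $L^2$ norm at $t=2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}
\subsection*{Existence}
Let $\phi=(u_0,u_1)$, normed in $H^{N+1}\times H^N$. By dilating slightly in $x$ and smoothing, choose smooth data $\phi^{(n)}$ that vanish for $|x|\ge1$ and satisfy $\|\phi^{(n)}-\phi\|\le2^{-n}\ep$. Put $u^{(0)}=0$, and for $n\ge1$ solve the linear problem
\[
(\square-\Delta_K)u^{(n)}=B(u^{(n-1)},u^{(n-1)}),\qquad (u^{(n)},\p_tu^{(n)})|_{t=2}=\phi^{(n)} .
\]
A linear wave equation on $\rk$ with smooth data and source has a smooth solution, supported in the causal future of their supports \cite[Chapter 3]{BGP}. So every $u^{(n)}$ is admissible.

By Propositions \ref{pr:energy} and \ref{pr:bil} and the bilinearity of $B$, there is a constant $k=k(N,K)$ such that, with $\delta_n=\|u^{(n)}-u^{(n-1)}\|_X$,
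\begin{align*}
\|u^{(n)}\|_X&\le2k\ep+k\|u^{(n-1)}\|_X^2,\\
\delta_{n+1}&\le2^{1-n}k\ep+k\big(\|u^{(n)}\|_X+\|u^{(n-1)}\|_X\big)\delta_n .
\end{align*}
Take $\ep_0\le1/(12k^2)$. Induction gives $\|u^{(n)}\|_X\le3k\ep$. Then $\delta_{n+1}\le2^{1-n}k\ep+\delta_n/2$, so $\sum\delta_n<\infty$.

An admissible form $v$ satisfies $\|v(t)\|_{L^2}\ls t\|v\|_X$, by Poincar\'e's inequality in $x$. Hence $u^{(n)}$ converges in $C^j([2,T];H^{N+1-j})$ for all $T$ and $0\le j\le N+1$. The limit $u$ solves the equation and has data $\phi$.

\subsection*{The estimates}
The bound $\|u^{(n)}\|_X\le3k\ep$ contains \eqref{eq:energy} for the iterates. For $|\alpha|\le N-8$, the embedding $H^4(K)\subset L^\infty(K)$ and \eqref{eq:ptw} give
\begin{align*}
\sup_y|\nabla\g^\alpha\Pz u^{(n)}|&\ls|\nabla u^{(n)}|_{N-3}\ls\ep t^{-1},\\
\sup_y|\nabla\g^\alpha\Pm u^{(n)}|&\ls|\Pm u^{(n)}|_{N-3}\ls\ep t^{-3/2}.
\end{align*}
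Letting $n\to\infty$ proves \eqref{eq:energy} and \eqref{eq:decay}.

\subsection*{Dependence on the data and uniqueness}
Let $\tilde u^{(n)}$ be the iterates for a second pair of data $\tilde\phi$. The same two propositions give
\[
\|u^{(n)}-\tilde u^{(n)}\|_X\le k\|\phi^{(n)}-\tilde\phi^{(n)}\|+\tfrac12\|u^{(n-1)}-\tilde u^{(n-1)}\|_X .
\]
Thus $\limsup\|u^{(n)}-\tilde u^{(n)}\|_X\le2k\|\phi-\tilde\phi\|$, which gives the Lipschitz dependence.

Finally, let $u,\tilde u$ be any two solutions in the stated class with the same data. On $[2,T]$ the forms $du,d\tilde u$ are bounded, since $H^N(\re^3\times K)\subset L^\infty$. The usual energy inequality on slices of constant $t$ gives
\[
\|\nabla(u-\tilde u)(t)\|_{L^2}\le A\int_2^t\|\nabla(u-\tilde u)(\tau)\|_{L^2}\,d\tau
\]
for some finite $A$. By Gronwall's inequality, $u=\tilde u$. \qed

\appendix
\section{The covariant gradient on $K$}
This appendix is not used in the proof of Theorem \ref{th:main}. It shows that the three estimates of \cite[Theorem 1.1]{E} also hold for the gradient $(\p,\nabla_y)$. This requires bounds on $\Pz u$ itself. We get them from the divergence form of the nonlinearity, a familiar device (see \cite{Kat}).

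\begin{prop}\label{pr:cov}
If $\ep_0$ is small enough, the solution satisfies
\[
\|u(t)\|_{N,2}\ls\ep t^{1/12},\qquad\|u(t)\|_{N-3,2}\ls\ep,\qquad\|u(t)\|_{N-7,\infty}\ls\ep t^{-1}.
\]
Consequently, with $\nabla_y$ in place of $\nabla$, the sum in \eqref{eq:energy} is $O(\ep t^{1/12})$, its part with $|\alpha|\le N-3$ is $O(\ep)$, and \eqref{eq:decay} holds unchanged.
\end{prop}
\begin{proof}
The consequence follows from \eqref{eq:energy}, \eqref{eq:ptw} and the inequalities
\begin{gather*}
\|\nabla_y\omega\|\ls\|\Lambda\omega\|+\|\omega\|,\qquad
\sup_K|\nabla_y\Pz\omega|\ls\|\omega\|,\\
\sup_K|\nabla_y\Pm\omega|\ls\|\Pm\omega\|_{H^5(K)} .
\end{gather*}
It suffices to prove the three bounds for the iterates, uniformly in $n$. We need two linear inequalities for admissible forms.

First, insert $|v|_{m+3}^2(t',x')\ls\int_{t'}^{t'+1}|v|_{m+4}^2(\tau,x')\,d\tau$ in Lemma \ref{lm:sob}. This gives
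\begin{equation}\label{eq:A1}
\|v(t)\|_{m,\infty}^2\ls\int_t^\infty\tau^{-3}\|v(\tau)\|_{m+4,2}^2\,d\tau .
\end{equation}

Second, if $(\square-\Delta_K)v=*(dG+H)$ and $m\le N$, then
\begin{equation}\label{eq:A2}
\|v(t)\|_{m,2}\ls\|v\|_X+\|G(2)\|_{m,2}+\int_2^t\big(\|G\|_{m,2}+\|H\|_{m,6/5}\big)\,d\tau .
\end{equation}
For $\Pm v$ this follows from \eqref{eq:hodge}. Let $z=Z^\alpha\Pz v$ with $|\alpha|\le m$. Since $\Pz d_\perp=0$, we have $\square z=\sum_\mu\p_\mu g^\mu+h$, where $g^\mu,h$ take values in the range of $\Pz$ and $|g^\mu|_0\ls|G|_m$, $|h|_0\ls|H|_m$. Put $R=(-\Delta_x)^{1/2}$. Duhamel's formula and an integration by parts in time give
\begin{align*}
z(t)={}&\cos((t-2)R)\,z(2)+\frac{\sin((t-2)R)}R(\p_tz-g^0)(2)\\
&+\int_2^t\Big[\cos((t-\tau)R)\,g^0+\frac{\sin((t-\tau)R)}R\Big(\sum_i\p_ig^i+h\Big)\Big]d\tau .
\end{align*}
The operator $R^{-1}\p_i$ is bounded on $L^2(\re^3)$, and $R^{-1}$ maps $L^{6/5}$ to $L^2$ by Sobolev's inequality. The terms at $t=2$ are supported in the unit ball, so their $L^{6/5}$ norms are controlled by their $L^2$ norms. This proves \eqref{eq:A2}.

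Now write $U=u^{(n)}$ and $M_n=\sup_tt^{-1/12}\|U(t)\|_{N,2}$, so that $M_0=0$. By \eqref{eq:A1}, $\|U(t)\|_{N-4,\infty}\ls M_nt^{-11/12}$. Apply \eqref{eq:A2} to $u^{(n+1)}$ with $m=N$, $G=U\w dU$ and $H=0$. Lemma \ref{lm:prod} and \eqref{eq:ptw} give $\|G(t)\|_{N,2}\ls\ep M_nt^{-11/12}$, so $M_{n+1}\ls\ep+\ep M_n$. For small $\ep_0$, induction gives $M_n\ls\ep$. This is the first bound.

For the second, let $W=\Pz U$ and $V=\Pm U$. Apply \eqref{eq:A2} to $u^{(n+1)}$ with
\[
m=N-3,\qquad G=V\w(2\,dW+dV),\qquad H=dW\w dW .
\]
Lemma \ref{lm:prod} and \eqref{eq:ptw} give $\|G(t)\|_{N-3,2}\ls\ep^2t^{-3/2}$. Since $d_\perp W=0$, \eqref{eq:coef} gives $|\bd W|_{N-3}\ls t^{-1}|U|_N$. Also,
\[
\|\nabla U\|_{N-3,3}\le\|\nabla U\|_{N-3,2}^{2/3}\|\nabla U\|_{N-3,\infty}^{1/3}\ls\ep t^{-1/3}.
\]
By \eqref{eq:null}, \eqref{eq:factors}, Lemma \ref{lm:prod} and H\"older's inequality,
\[
\|H(t)\|_{N-3,6/5}\ls t^{-1}\|U\|_{N,2}\|\nabla U\|_{N-3,3}\ls\ep^2t^{-5/4}.
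\]
Both rates are integrable, which proves the second bound. The third follows from the second and \eqref{eq:A1}.
\end{proof}

\end{document}
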